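\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,bm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\trace}{\operatorname{Tr}}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTc}{\mathcal{P}_{T^\perp}}
\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\eab}{\bm{e}_a\bm{e}_b^*}
\newcommand{\ecd}{\bm{e}_c\bm{e}_d^*}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Matrix Completion without a Dual Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Recht's theorem that nuclear norm minimization recovers an incoherent low rank matrix from a random set of its entries. The proof constructs no dual certificate, does not split the sample, and needs no matrix concentration inequality. It measures a possible error in the entrywise $\ell_1$ norm, which reduces the problem to the moments of a single matrix of sparse random signs. The reduction is one use of convexity, and the moments are bounded by one counting argument. The theorem is obtained with its original constants, and with one logarithmic factor to spare.
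\end{abstract}

\section{Introduction}\label{sec:intro}

Matrix completion is the task of filling in a low rank matrix when only some of its entries are known. Rank minimization is intractable in general, and the standard remedy is to minimize the \emph{nuclear norm}, the sum of the singular values, in its place~\cite{Fazel,RFP}.

Cand\`es and Recht~\cite{CR} proved that this convex program is exact when the matrix is incoherent and enough entries are revealed at random. Cand\`es and Tao~\cite{CT} brought the number of entries within a polylogarithmic factor of the optimum. Both proofs are long. Gross and his coauthors~\cite{GLFBE,Gross} then introduced the \emph{golfing scheme}, which assembles a dual certificate from independent batches of observations. Recht~\cite{Recht} used it to give a short proof with explicit constants, and golfing has been the standard route ever since; see the survey~\cite{Fuchs}.

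This paper proves Recht's theorem by a more direct argument. The statement uses the following notion from~\cite{CR}.

\begin{definition}
The \emph{coherence} of an $r$-dimensional subspace $U\subset\R^n$ with orthogonal projection $\mtx{P}_U$ is
\[
\mu(U)=\frac{n}{r}\max_{1\le i\le n}\|\mtx{P}_U\bm{e}_i\|^2 .
\]
\end{definition}

The numbers $\|\mtx{P}_U\bm{e}_i\|^2$ sum to $r$, so $\mu(U)\ge1$. Writing $\|\mtx{X}\|_*$ for the nuclear norm and $\log$ for the natural logarithm, we can state the result.

\begin{theorem}\label{thm:main}
Let $\mtx{M}$ be a real $n_1\times n_2$ matrix of rank $r\ge1$, with $n_1\le n_2$ and compact singular value decomposition $\mtx{U}\mtx{\Sigma}\mtx{V}^*$. Assume that
\begin{description}
\item[A0] the column space and the row space of $\mtx{M}$ have coherence at most $\mu_0$;
\item[A1] every entry of $\mtx{U}\mtx{V}^*$ has absolute value at most $\mu_1\sqrt{r/(n_1n_2)}$.
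\end{description}
Put $\mu=\max\{\mu_0,\mu_1^2\}$, and let $\Omega$ be chosen uniformly among the sets of $m\ge1$ locations in the matrix. Then $\mtx{M}$ is the unique solution of
\begin{equation}\label{eq:sdp}
\begin{array}{ll}
\text{\rm minimize} & \|\mtx{X}\|_*\\
\text{\rm subject to} & X_{ab}=M_{ab},\quad (a,b)\in\Omega,
\end{array}
\end{equation}
except with probability at most
\begin{equation}\label{eq:tail}
6\,n_1n_2\exp\left(-\frac{m}{48\,\mu r(n_1+n_2)}\right).
\end{equation}
In particular, if $\beta>1$ and
\begin{equation}\label{eq:recht}
m\ge 32\,\mu r(n_1+n_2)\,\beta\log^2(2n_2),
\end{equation}
then $\mtx{M}$ is the unique solution with probability at least $1-6\log(n_2)(n_1+n_2)^{2-2\beta}-n_2^{2-2\beta^{1/2}}$.
\end{theorem}

The last sentence is the main theorem of~\cite{Recht}, with the same hypotheses, sampling model and constants. The bound~\eqref{eq:tail} says more: already $m\ge 96\,\mu r(n_1+n_2)\beta\log(n_1+n_2)$ entries make the failure probability at most $\frac32(n_1+n_2)^{2-2\beta}$. The remaining logarithm cannot be removed, since about $n\log n$ samples are needed to meet every row of an $n\times n$ matrix.

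The single logarithm is not itself new, and sharper results are known under \textbf{A0} alone. For square matrices, Chen~\cite{Chen} showed that $O(\mu_0 rn\log^2n)$ entries suffice, and Ding and Chen~\cite{DC} improved this to $O(\mu_0 rn\log n\log(2\mu_0r))$. Very recently Hariri~\cite{Hariri} and Yan et al.~\cite{Yan} reached the optimal order $\mu_0rn\log n$. All of these papers construct dual certificates, with machinery beyond that of~\cite{Recht}. We keep \textbf{A1} and do not recover their results.

What is offered here is the proof. The golfing argument needs a criterion for approximate certificates, a near-isometry estimate on the tangent space, deviation bounds in the spectral and maximum norms, and a recursion over logarithmically many batches. It also needs the noncommutative Bernstein inequality, which rests on the Golden--Thompson inequality or Lieb's theorem. None of these appears below. The only outside facts we use are the singular value decomposition, the duality between the nuclear and spectral norms, and elementary inequalities such as Markov's.

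The plan is to show directly that no direction along which the nuclear norm fails to increase can vanish on $\Omega$. For Gaussian measurements this plan is well known, and is carried out with Gordon's escape theorem~\cite{Gordon,RV,CRPW}. For sampled entries it runs into trouble when directions are normalized in the Frobenius norm~\cite{KS,Fuchs}. We normalize them in the entrywise $\ell_1$ norm instead. The closest earlier arguments are those of Talagrand~\cite{Talagrand} and of Cohen and Peng~\cite{CP} on sampling the coordinates of a \emph{subspace} of $\ell_1$. They pass to random signs by symmetrization and contraction, and we take from that line of work the device of bounding the largest coordinate of the projected signs. Bounding an average over the nuclear norm ball by the spectral norm of a sign matrix is also familiar, from work on approximate completion~\cite{SS,FS}. The observation that appears to be new is that \textbf{A1} lets these two estimates together cover every descent direction, so that they yield \emph{exact} recovery. Section~\ref{sec:signs} sets up the passage to random signs, and Section~\ref{sec:proof} proves the theorem.

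\section{Preliminaries and notation}\label{sec:notation}

We follow the notation of~\cite{CR,Recht}. Matrices are real, $\mtx{X}^*$ is the transpose, and $\ip{\mtx{X}}{\mtx{Y}}=\trace(\mtx{X}^*\mtx{Y})$. The spectral and Frobenius norms are $\|\mtx{X}\|$ and $\|\mtx{X}\|_F$, and the entrywise norms are $\|\mtx{X}\|_1=\sum_{a,b}|X_{ab}|$ and $\|\mtx{X}\|_\infty=\max_{a,b}|X_{ab}|$. We use the two duality inequalities
\[
|\ip{\mtx{X}}{\mtx{Y}}|\le\|\mtx{X}\|_\infty\|\mtx{Y}\|_1,
\qquad
|\ip{\mtx{X}}{\mtx{Y}}|\le\|\mtx{X}\|\,\|\mtx{Y}\|_* .
\]

Let $\mtx{M}$ be as in Theorem~\ref{thm:main}, and abbreviate
\[
N=n_1n_2,\qquad \rho=\frac{\mu r}{n_1}+\frac{\mu r}{n_2}=\frac{\mu r(n_1+n_2)}{N},\qquad \nu=\|\mtx{U}\mtx{V}^*\|_\infty .
\]
By \textbf{A1} we have $\nu^2\le\mu r/N$. Since $\mu r\ge1$, this gives
\begin{equation}\label{eq:nu}
\nu^2n_2\le\rho,\qquad \nu^2\le\rho^2 .
\end{equation}

With $\mtx{P}_U=\mtx{U}\mtx{U}^*$ and $\mtx{P}_V=\mtx{V}\mtx{V}^*$, the formulas
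\[
\PTc(\mtx{Z})=(\mtx{I}-\mtx{P}_U)\mtx{Z}(\mtx{I}-\mtx{P}_V),\qquad \PT(\mtx{Z})=\mtx{Z}-\PTc(\mtx{Z})
\]
define complementary orthogonal projections on $\R^{n_1\times n_2}$. If $x=\|\mtx{P}_U\bm{e}_a\|^2$ and $y=\|\mtx{P}_V\bm{e}_b\|^2$, then $\|\PT(\eab)\|_F^2=1-(1-x)(1-y)\le x+y$. The $(c,d)$ entry of $\PT(\eab)$ is $\ip{\PT(\eab)}{\PT(\ecd)}$. Hence \textbf{A0} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:rho}
\|\PT(\eab)\|_F^2\le\rho,\qquad \|\PT(\eab)\|_\infty\le\rho .
\end{equation}

\section{Sampling and Random Signs}\label{sec:signs}

In this section $K$ is any set of $n_1\times n_2$ matrices $\mtx{Z}$ with $\|\mtx{Z}\|_1=1$. Call a set of locations \emph{bad} if some member of $K$ vanishes at all of them. Put
\[
p=\frac{m}{2N}\le\frac12 ,
\]
and let $\Omega'$ contain each location independently with probability $p$. As usual~\cite{CRT,CR}, we may work with $\Omega'$ in place of $\Omega$.

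\begin{proposition}\label{prop:bernoulli}
$\P[\Omega\text{ is bad}\,]\le2\P[\Omega'\text{ is bad}\,]$.
\end{proposition}

\begin{proof}
Subsets of bad sets are bad, so the probability that a uniformly chosen set of size $j$ is bad is nonincreasing in $j$. Given its size, $\Omega'$ is uniform. Therefore $\P[\Omega'\text{ is bad}]\ge\P[|\Omega'|\le m]\,\P[\Omega\text{ is bad}]$. Since $\E|\Omega'|=m/2$, Markov's inequality gives $\P[|\Omega'|\le m]\ge\frac12$.
\end{proof}

Now let $\mtx{S}$ be an $n_1\times n_2$ random matrix, independent of $\Omega'$, whose entries are independent and satisfy
\[
\P[S_{ab}=1]=\P[S_{ab}=-1]=p,\qquad \P[S_{ab}=0]=1-2p .
\]
The next theorem says that $\Omega'$ is unlikely to be bad unless $\mtx{S}$ correlates well with $K$. It is a version of the classical symmetrization and contraction inequalities~\cite[Chapters 4 and 6]{LT}. In our situation the two can be proved in a single step. The supremum over an empty set is taken to be zero.

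\begin{theorem}\label{thm:compare}
For every integer $k\ge1$,
\[
\P[\Omega'\text{ is bad}\,]\le p^{-2k}\,\E\sup_{\mtx{Z}\in K}\ip{\mtx{S}}{\mtx{Z}}^{2k}.
\]
\end{theorem}

\begin{proof}
Number the locations $1,\dots,N$ and put $c=p/(1-p)$, so that $p\le c\le1$. For $0\le j\le N$, let $K_j$ consist of those $\mtx{Z}\in K$ that vanish at every $i\in\Omega'$ with $i>j$, and set
\[
H_j=\sup_{\mtx{Z}\in K_j}\Big(\sum_{i\le j}S_iZ_i+c\sum_{i>j}|Z_i|\Big)^{2k}.
\]
Then $H_0$ equals $c^{2k}$ if $\Omega'$ is bad and $0$ otherwise, while $H_N=\sup_{\mtx{Z}\in K}\ip{\mtx{S}}{\mtx{Z}}^{2k}$. So it is enough to show that $\E H_{j-1}\le\E H_j$ for $1\le j\le N$.

Condition on $S_1,\dots,S_{j-1}$ and on $\Omega'\cap\{j+1,\dots,N\}$. This fixes $K_j$ and the function
\[
g(t)=\sup_{\mtx{Z}\in K_j}\Big(\sum_{i<j}S_iZ_i+tZ_j+c\sum_{i>j}|Z_i|\Big)^{2k},
\]
which is convex because it is a supremum of convex functions. Note that $H_j=g(S_j)$. Choose $\sigma\in\{-1,1\}$ so that $g(\sigma c)=\max\{g(c),g(-c)\}$. There are two cases.
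\begin{itemize}
\item If $j\notin\Omega'$, then $K_{j-1}=K_j$. Since $c|Z_j|$ is either $cZ_j$ or $-cZ_j$, we get $H_{j-1}\le g(\sigma c)$.
\item If $j\in\Omega'$, then $K_{j-1}$ is the part of $K_j$ on which $Z_j=0$. Hence $H_{j-1}\le g(t)$ for every $t$, and in particular $H_{j-1}\le g(-\sigma)$.
\end{itemize}
By convexity, $g(\sigma c)\le c\,g(\sigma)+(1-c)g(0)$. The conditional expectation of $H_{j-1}$ is therefore at most
\[
p\,g(-\sigma)+(1-p)\,g(\sigma c)\le p\,g(-\sigma)+p\,g(\sigma)+(1-2p)\,g(0),
\]
and the right side is the conditional expectation of $H_j=g(S_j)$.
\end{proof}

To apply Theorem~\ref{thm:compare} we need two moment bounds for $\mtx{S}$. Both follow from the same short count, which is given in the Appendix.

\begin{lemma}\label{lem:moments}
For every integer $k\ge1$ and every fixed $n_1\times n_2$ matrix $\mtx{A}$,
\[
\E\ip{\mtx{S}}{\mtx{A}}^{2k}\le k^k\big(2p\|\mtx{A}\|_F^2+k\|\mtx{A}\|_\infty^2\big)^k,
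\qquad
\E\|\mtx{S}\|^{2k}\le n_1k^k\,(2pn_2+k)^k .
\]
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We apply the previous section to the set
\[
K=\big\{\mtx{Z}:\ \|\mtx{Z}\|_1=1,\ \|\PTc(\mtx{Z})\|_*\le\nu\big\}.
\]

First we show that recovery can fail only if $\Omega$ is bad. If $\mtx{M}$ is not the unique solution of~\eqref{eq:sdp}, there is a matrix $\mtx{Z}\ne\mtx{0}$ that vanishes on $\Omega$ and has $\|\mtx{M}+\mtx{Z}\|_*\le\|\mtx{M}\|_*$. Take a compact singular value decomposition $\mtx{U}_1\mtx{\Sigma}_1\mtx{V}_1^*$ of $\PTc(\mtx{Z})$ and put $\mtx{W}=\mtx{U}_1\mtx{V}_1^*$, with $\mtx{W}=\mtx{0}$ if $\PTc(\mtx{Z})=\mtx{0}$. The column and row spaces of $\mtx{W}$ are orthogonal to those of $\mtx{M}$. Thus $\|\mtx{U}\mtx{V}^*+\mtx{W}\|\le1$, $\ip{\mtx{W}}{\mtx{M}}=0$, and $\ip{\mtx{W}}{\mtx{Z}}=\|\PTc(\mtx{Z})\|_*$. This gives the usual subgradient inequality
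\[
\|\mtx{M}\|_*\ge\|\mtx{M}+\mtx{Z}\|_*\ge\ip{\mtx{U}\mtx{V}^*+\mtx{W}}{\mtx{M}+\mtx{Z}}
=\|\mtx{M}\|_*+\ip{\mtx{U}\mtx{V}^*}{\mtx{Z}}+\|\PTc(\mtx{Z})\|_* .
\]
Consequently
\begin{equation}\label{eq:cone}
\|\PTc(\mtx{Z})\|_*\le|\ip{\mtx{U}\mtx{V}^*}{\mtx{Z}}|\le\nu\|\mtx{Z}\|_1 .
\end{equation}
So $\mtx{Z}/\|\mtx{Z}\|_1$ belongs to $K$, and $\Omega$ is bad.

Next we bound the correlation of $\mtx{S}$ with $K$. For every $\mtx{Z}\in K$,
\[
|\ip{\mtx{S}}{\mtx{Z}}|\le|\ip{\PT(\mtx{S})}{\mtx{Z}}|+|\ip{\mtx{S}}{\PTc(\mtx{Z})}|\le\|\PT(\mtx{S})\|_\infty+\nu\|\mtx{S}\| .
\]
Fix an integer $k\ge1$ and put $B=k(2p\rho+k\rho^2)$. The $(a,b)$ entry of $\PT(\mtx{S})$ is $\ip{\mtx{S}}{\PT(\eab)}$. By Lemma~\ref{lem:moments} and~\eqref{eq:rho}, each of these $N$ entries has $2k$th moment at most $B^k$. By Lemma~\ref{lem:moments} and~\eqref{eq:nu}, $\E(\nu\|\mtx{S}\|)^{2k}\le n_1B^k$. Using $(s+t)^{2k}\le2^{2k-1}(s^{2k}+t^{2k})$, we obtain
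\[
\E\sup_{\mtx{Z}\in K}\ip{\mtx{S}}{\mtx{Z}}^{2k}\le2^{2k-1}(N+n_1)B^k\le N(4B)^k .
\]
Proposition~\ref{prop:bernoulli} and Theorem~\ref{thm:compare} now give
\[
\P[\Omega\text{ is bad}]\le2N\Big(\frac{4B}{p^2}\Big)^k=2N\big(16x(1+x)\big)^k,
\qquad\text{where}\quad x=\frac{k\rho}{2p}=\frac{k\,\mu r(n_1+n_2)}{m}.
\]
Let $\tau=m/(48\mu r(n_1+n_2))$. If $\tau<1$, then~\eqref{eq:tail} exceeds $1$ and there is nothing to prove. Otherwise take $k=\lfloor\tau\rfloor$. Then $x\le1/48$, so $16x(1+x)\le49/144<1/e$. The failure probability is thus at most $2Ne^{-k}\le6Ne^{-\tau}$, which is~\eqref{eq:tail}.

Finally, assume~\eqref{eq:recht}. Since $n_1n_2\ge m\ge32\,n_2\log^22>15\,n_2$, we have $n_2\ge n_1\ge16$, and hence $\log(2n_2)>3$. It follows that $\tau\ge2\beta\log(2n_2)\ge2\beta\log(n_1+n_2)$. The failure probability is then at most
\[
6n_1n_2(n_1+n_2)^{-2\beta}\le\tfrac32(n_1+n_2)^{2-2\beta}\le6\log(n_2)(n_1+n_2)^{2-2\beta}+n_2^{2-2\beta^{1/2}} .
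\]
This proves the theorem.\qed

\section{Discussion and Conclusions}\label{sec:conclusions}

The $\ell_1$ norm serves three purposes in the proof. It is the quantity that appears in Theorem~\ref{thm:compare}. It is dual to the norm in \textbf{A1}, which gives~\eqref{eq:cone}. It also reduces the contribution of $\PT$ to a maximum of $N$ scalar sums, so that no random operator on matrices has to be studied. The whole sample is used at once, and this is why the second logarithm of~\cite{Recht}, which counts the batches, does not arise.

Assumption \textbf{A1} is known to be unnecessary~\cite{Chen,Hariri,Yan}, but our argument relies on it to control the constant $\nu$ in~\eqref{eq:cone}. We do not know whether some other normalization would give an equally short proof under \textbf{A0} alone. Theorem~\ref{thm:compare} makes no use of matrix structure, so it may also help in other problems where a structured object is recovered from randomly chosen coordinates.

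\appendix
\section{Moments of Sparse Sign Matrices}

The argument below is the classical pairing proof of Khintchine's inequality, together with a crude form of the trace method for random matrices~\cite{FK}.

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Let $\omega_1,\dots,\omega_{2k}$ be a sequence of locations. The expectation $\E[S_{\omega_1}\cdots S_{\omega_{2k}}]$ is zero unless every location occurs an even number of times. In that case it equals $(2p)^d$, where $d$ is the number of distinct locations, and the positions $1,\dots,2k$ can be split into pairs so that paired positions hold the same location. There are $1\cdot3\cdots(2k-1)\le k^k$ pairings, by the inequality of arithmetic and geometric means. The surviving terms in both expansions below are nonnegative. It therefore suffices to bound the sum over the sequences that respect one fixed pairing, and to multiply by $k^k$.

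Build such a sequence from left to right. At the second position of a pair the location is forced, so there are $k$ choices to make, one at the first position of each pair. Each choice is either a new location, which contributes a factor $2p$, or one of the fewer than $k$ locations already used, which contributes a factor $1$.

For the first inequality, expand
\[
\ip{\mtx{S}}{\mtx{A}}^{2k}=\sum_{\omega_1,\dots,\omega_{2k}}A_{\omega_1}\cdots A_{\omega_{2k}}\,S_{\omega_1}\cdots S_{\omega_{2k}} .
\]
A pair placed at $\omega$ carries the additional factor $A_\omega^2$. Whatever the earlier choices were, the options for the next choice have total weight at most $2p\|\mtx{A}\|_F^2+k\|\mtx{A}\|_\infty^2$. The sum for one pairing is at most the $k$th power of this number.

For the second inequality, expand
\[
\|\mtx{S}\|^{2k}\le\trace\big((\mtx{S}\mtx{S}^*)^k\big)=\sum_{a_1,b_1,\dots,a_k,b_k}S_{a_1b_1}S_{a_2b_1}S_{a_2b_2}S_{a_3b_2}\cdots S_{a_kb_k}S_{a_1b_k},
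\]
and fix $a_1$, for which there are $n_1$ possibilities. The first location lies in row $a_1$. Each later one lies alternately in the column or in the row of its predecessor. So at most $n_2$ new locations are available at each choice, and the options have total weight at most $2pn_2+k$. The sum for one pairing is at most $n_1(2pn_2+k)^k$.
\end{proof}

\end{document}
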